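\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ka}{\varkappa}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rIm}{\operatorname{Im}}
\newcommand{\rRe}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
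\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Etr}{E_{\mathrm{tr}}}
\newcommand{\Eppt}{E_{\mathrm{PPT}}}
\newcommand{\dH}{\mathsf{d}}

\begin{document}

\title{Decay of the Entanglement between Distant Regions in the Vacuum of the Free Massless Scalar Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate at which the entanglement between two distant balls decays is determined for the vacuum of the free massless scalar field in $d\geq2$ space dimensions. If $\ka$ is the ratio of distance to diameter, the negativity and the distance to the separable states are $e^{-(\beta_d+o(1))\ka}$, and the distillable entanglement is $e^{-(2\beta_d+o(1))\ka}$. The constant $\beta_d$ is defined by a Bessel kernel, and $\beta_3$ is $\pi$ times the first zero of $J_0$. The entanglement of formation and the relative entropy of entanglement are also shown to decay exponentially, at a rate between $\beta_d$ and $2\beta_d$. The upper bounds rest on the decomposition of a mixed quasifree state into displaced copies of a less mixed one.
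\end{abstract}

\section{Introduction}

\subsection{The Field}

Let $d\geq2$. The free massless scalar field acts on the symmetric Fock space, with vacuum $\Omega$, over the one-particle space
\begin{equation}
\fh:=\dot H^{1/2}(\RR^d;\CC),\qquad \la u,u'\ra:=\int|k|\,\overline{\hat u(k)}\,\hat u'(k)\,dk .
\end{equation}
The field and Weyl operators are $\Phi(u):=a^*(u)+a(u)$ and $W(u):=e^{i\Phi(u)}$. To a bounded open set $O\subset\RR^d$ belong the closed real subspace
\begin{equation}
\cK(O):=\overline{\big\{|\nabla|^{-1}f+ig\ \big|\ f,g\in C_c^\infty(O;\RR)\big\}}
\end{equation}
and the von Neumann algebra $\fA(O)$ generated by the $W(u)$, $u\in\cK(O)$. The algebras of disjoint sets commute.

Throughout, $A$ and $B$ are open balls of radii $R_A$ and $R_B$ whose centers are at distance $L>R_A+R_B$. We define $q\in(0,1)$ and $\ka$ by
\begin{equation}\label{eq:q}
q+\frac1q=\frac{L^2-R_A^2-R_B^2}{R_AR_B},\qquad \ka:=\frac1{2\sqrt q}.
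\end{equation}
For fixed radii and $L\to\infty$ we have $\ka\sim L/(2\sqrt{R_AR_B})$.

\subsection{Entanglement of the Vacuum}

A density matrix $\rho$ on $\CC^m\otimes\CC^m$ \emph{can be extracted} from $(A,B)$ if there are unital completely positive maps $\Lambda_A:M_m(\CC)\to\fA(A)$ and $\Lambda_B:M_m(\CC)\to\fA(B)$ with
\begin{equation}
\Tr[\rho\,(X\otimes X')]=\la\Omega,\Lambda_A(X)\Lambda_B(X')\Omega\ra .
\end{equation}
Neither the dimension $m$ nor the energy of the local operations is restricted. For an entanglement measure $E$ we set
\begin{equation}\label{eq:def}
E(A,B):=\sup\big\{E(\rho)\ \big|\ \rho\text{ can be extracted from }(A,B)\big\}.
\end{equation}
Let $\rho^\pt$ denote the partial transpose, and call $\rho$ PPT if $\rho^\pt\geq0$. With $\sigma$ varying over separable states, we consider
\begin{align*}
E_N(\rho)&:=\log\|\rho^\pt\|_1,& \Etr(\rho)&:=\min_\sigma\|\rho-\sigma\|_1,\\
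E_{\max}(\rho)&:=\min_\sigma\,\inf\{t\mid\rho\leq e^t\sigma\},& E_R(\rho)&:=\min_\sigma S(\rho\|\sigma),
\end{align*}
where $S(\cdot\|\cdot)$ is the relative entropy. The measure $\Eppt$ is defined like $E_R$, with PPT states in place of separable ones. Finally, $E_D$, $E_C$ and $E_F$ are the distillable entanglement, the entanglement cost and the entanglement of formation. These satisfy \cite{HHHH,Rains}
\begin{equation}\label{eq:order}
\Etr\leq2E_{\max},\qquad E_D\leq\Eppt\leq E_R\leq E_F,\qquad E_D\leq E_C\leq E_F .
\end{equation}

The vacuum is distillable at every distance \cite{VerchWerner}, but this says nothing about the amount. Its correlations decay like a power of $L$, and so do the upper bounds of Hollands and Sanders \cite{HS} for conformal fields. The perturbative detector model of \cite{RRS} gives a negativity of at least $e^{-c\ka^2}$.

Lattice computations suggest that the truth lies in between. Exponential decay of the negativity was observed in \cite{MRPR} for $d=1$. Klco and Savage \cite{KS1,KS2} observed it for $d=2$ and $d=3$, with fitted rates of about $5.3$ and $7.6$. Gao and Klco \cite{GK} found a numerical upper bound on the Gaussian entanglement of formation with a similar decay. For the chiral current on the line, a formula for the negativity and its exponential decay were derived in \cite{AHRT}. For $d\geq2$ we know of no earlier proof of exponential decay, and of no determination of the rates.

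\subsection{Quasifree Decompositions}

In their study of the Pauli-Fierz model, Bach, Breteaux and Tzaneteas \cite{BBT} reduce a minimization over quasifree states to one over pure quasifree states. They write a mixed quasifree state as an average of displaced pure ones, and compare states through the monotonicity of second quantization. We apply these two steps to the vacuum restricted to $A\cup B$.

A displacement is a product of local unitaries, so correlations carried by the averaging measure cost no entanglement. For finitely many modes this observation is due to \cite{WernerWolf,WGKWC}. We show that the measure can carry the whole power-law tail of the vacuum correlations. What remains is located at modular frequencies of order $\ka$, where the occupation numbers are exponentially small.

The frequency at which entanglement sets in is determined as follows. Let $\cI_{\nu,b}$ be the integral operator on $L^2(0,b)$ with kernel $I_\nu(2\sqrt{xy})$, where $I_\nu$ is the modified Bessel function. Its norm increases continuously and strictly from $0$ to $\infty$ with $b$. We define $a_d$ and $\beta_d$ by
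\begin{equation}\label{eq:beta}
\|\cI_{d-2,a_d}\|=1,\qquad\beta_d:=2\pi a_d .
\end{equation}
Our results are the following.

\begin{thm}[Sharp Rates]\label{thm:main}
Let $d\geq2$. As $\ka\to\infty$,
\begin{enumerate}
\item $E(A,B)=e^{-(\beta_d+o(1))\ka}$ for $E\in\{E_N,\Etr,E_{\max}\}$,
\item $E(A,B)=e^{-(2\beta_d+o(1))\ka}$ for $E\in\{E_D,\Eppt\}$.
\end{enumerate}
Both rates are attained by extracting a single pair of qubits.
\end{thm}

\begin{thm}[Entanglement of Formation]\label{thm:formation}
Let $d\geq2$ and $E\in\{E_R,E_C,E_F\}$. As $\ka\to\infty$,
\[
e^{-(2\beta_d+o(1))\ka}\ \leq\ E(A,B)\ \leq\ e^{-(\beta_d-o(1))\ka}.
\]
\end{thm}

\begin{thm}[Three Dimensions]\label{thm:three}
If $j_{0,1}$ is the first positive zero of $J_0$, then $\beta_3=\pi j_{0,1}=7.5549\ldots$
\end{thm}

Since \eqref{eq:def} is monotone in the regions, inscribed and circumscribed balls give the following.

\begin{cor}
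Let $O$ and $O'$ be nonempty bounded open sets, and let $E$ be any of the eight measures above. There are $c,c'>0$ such that $e^{-c'|x|}\leq E(O,O'+x)\leq e^{-c|x|}$ for large $|x|$.
\end{cor}

\begin{rem}
A numerical evaluation of \eqref{eq:beta} gives $\beta_2\approx5.24$. Both $\beta_2$ and $\beta_3$ are close to the fits of \cite{KS1,KS2}. For $d=3$ the spherically symmetric part of the field is a chiral current, so for the negativity of that part the closest earlier result is \cite{AHRT}.
\end{rem}

\begin{rem}
Theorem~\ref{thm:formation} fixes the rate only up to a factor two, and we do not close this gap. For finitely many modes, quasifree decompositions have recently been shown to be optimal for $E_F$ \cite{Adesso,GaoAdesso}. We do not use this result. Massive fields are not treated.
\end{rem}

\paragraph{Outline of the article}
Section~\ref{sec:modes} fixes the notation for finitely many modes, and Section~\ref{sec:qf} bounds the entanglement of a quasifree state by the noise which makes it separable. The covariance of the vacuum is computed in Section~\ref{sec:cov}. Its scaling limit is found in Section~\ref{sec:asym}, where Theorem~\ref{thm:three} is also proved. The lower bounds are derived in Section~\ref{sec:lower}, and the upper bounds in Sections~\ref{sec:sep} and~\ref{sec:dist}.

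\section{Systems of Finitely Many Modes}\label{sec:modes}

Let $V$ be a real vector space of finite dimension. Forms on $V$ are extended sesquilinearly to the complexification $V_\CC$, and we write $G[z]:=G(z,z)$. A system of modes consists of a nondegenerate Hermitian form $\Sigma$, purely imaginary on $V$, and irreducible fields $\Phi(z)$. These are linear in $z\in V_\CC$, self-adjoint for $z\in V$, and satisfy, in Weyl form,
\begin{equation}
[\Phi(z)^*,\Phi(z')]=2\Sigma(z,z').
\end{equation}
A basis of $V$ is \emph{canonical} if $\Sigma$ is a direct sum of blocks $\big(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\big)$ in it.

\begin{defn}
A real symmetric form $G$ is a \emph{covariance} if $G+\Sigma\geq0$ on $V_\CC$. The quasifree state $\rho_G$ is then defined by $\Tr[\rho_GW(z)]=e^{-G[z]/2}$ for $z\in V$. Its two-point function is $G+\Sigma$.
\end{defn}

We recall four standard facts \cite{Serafini,VidalWerner}.
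\begin{enumerate}
\item[(F1)] A positive definite $G$ equals $\bigoplus_k\nu_k\mathbf 1_2$ in some canonical basis. It is a covariance if and only if all $\nu_k\geq1$.
\item[(F2)] A covariance which is invariant under the complex structure of a canonical basis corresponds to a Hermitian matrix $1+2n$ with $n\geq0$. On the Fock space of this basis,
\[
\rho_G=\det(1+n)^{-1}\bigoplus_{k\geq0}\Big(\frac n{1+n}\Big)^{\otimes k}.
\]
\item[(F3)] Let $G=X\oplus P>0$, where $X$ and $P$ act on the position and momentum vectors of a canonical basis. Then $G$ is a covariance if and only if $X\geq P^{-1}$, and $\rho_G$ is pure if $X=P^{-1}$.
\item[(F4)] Consider the bipartite system $V\oplus V$ and a linear involution $T$ of $V$ which reverses the sign of $\Sigma$. Set $\widetilde G:=(1\oplus T)^*G(1\oplus T)$. Then $\rho_G$ is PPT if and only if $\widetilde G$ is a covariance. Moreover $E_N(\rho_G)=\sum_k\max\{0,-\log\tilde\nu_k\}$, with $\tilde\nu_k$ given by (F1) for $\widetilde G$.
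\end{enumerate}

\section{Quasifree States}\label{sec:qf}

\subsection{Addition of Noise}

\begin{lem}\label{lem:mix}
If $G\geq G_0$ are covariances, there is a probability measure $\mu$ on $V$ with $\rho_G=\int W(z)\rho_{G_0}W(z)^*\,d\mu(z)$.
\end{lem}

\begin{proof}
Conjugation by $W(z)$ multiplies the expectation value of $W(z')$ by a character. As $\Sigma$ is nondegenerate, a Gaussian measure $\mu$ can be chosen such that the average of this character is $e^{-(G-G_0)[z']/2}$.
\end{proof}

In a bipartite system $W(z)$ is a product of local unitaries. Hence $\rho_G$ is separable whenever $G\geq G_0\oplus G_0$ for a covariance $G_0$.

\begin{lem}\label{lem:dom}
Let $G$ be a covariance, $N\geq0$ a real form, and $t:=\Tr[G^{-1}N]$. There is a covariance $G'\geq G+N$ with $\rho_G\leq e^t\rho_{G'}$.
\end{lem}

\begin{proof}
Take the basis of (F1), let $J$ be its complex structure, and set $G':=G+N+J^*NJ$. Then $G$ and $G'$ correspond to Hermitian matrices $1+2n$ and $1+2n'$ with $n'\geq n$, and $\Tr[(1+2n)^{-1}(n'-n)]=t/2$. The function $x/(1+x)$ is operator monotone, and tensor powers preserve the order of positive matrices. So (F2) gives $\det(1+n)\rho_G\leq\det(1+n')\rho_{G'}$. Finally,
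\[
\log\frac{\det(1+n')}{\det(1+n)}\leq\Tr[(1+n)^{-1}(n'-n)]\leq t.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:neg}
In the setting of (F4), let $N\geq0$ be such that $\widetilde G+N$ is a covariance. Then $E_N(\rho_G)\leq\frac12\Tr[\widetilde G^{-1}N]$.
\end{lem}

\begin{proof}
In the basis of (F1) for $\widetilde G$, let $2N_k$ be the trace of the $k$-th diagonal block of $N$. The diagonal blocks of a covariance have trace at least $2$, so $\tilde\nu_k+N_k\geq1$. Thus $-\log\tilde\nu_k\leq(1-\tilde\nu_k)/\tilde\nu_k\leq N_k/\tilde\nu_k$, and we sum over $k$.
\end{proof}

\subsection{Decomposition into Pure Quasifree States}

In $V\oplus V$, the vectors $(z,\pm z)/\sqrt2$ span two commuting copies of $V$, the \emph{sum} and the \emph{difference} modes.

\begin{prop}\label{prop:pure}
Let $\rho$ be a quasifree state in which the sum and difference modes are uncorrelated, with covariances $X_+\oplus P_+$ and $X_-\oplus P_-$ as in (F3). Suppose that $N_1,N_2\geq0$ and
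\begin{gather*}
P_+\leq P_-,\qquad (P_++N_2)^{-1}\leq X_-+N_1,\\
\delta:=\|P_+^{1/2}N_1^{1/2}\|_1+\|P_+^{-1/2}N_2^{1/2}\|_1\leq\tfrac14 .
\end{gather*}
Then $\rho$ is an average of displaced copies of one pure quasifree state whose entanglement entropy is at most $c_p\,\delta^{2p}$, for every $\frac12\leq p<1$. The constant $c_p$ depends only on $p$.
\end{prop}

\begin{proof}
The matrices $K_1:=P_+^{-1}-P_-^{-1}$ and $K_2:=X_--P_-^{-1}$ are nonnegative. Let $M$ be the row $(N_1^{1/2},\,P_+^{-1}N_2^{1/2})$, so that $\|P_+^{1/2}M\|_1\leq\delta$. Since
\[
(P_++N_2)^{-1}\geq P_+^{-1}-P_+^{-1}N_2P_+^{-1},
\]
we have $K_1\leq K_2+MM^*$. By Douglas' factorization lemma \cite{Douglas} there are real contractions $D_1,D_2$ with $K_1^{1/2}=K_2^{1/2}D_1+MD_2$. Set
\[
Y_+:=P_+^{-1},\qquad Y_-:=P_-^{-1}+K_2^{1/2}D_1D_1^*K_2^{1/2}.
\]
Then $P_\pm^{-1}\leq Y_\pm\leq X_\pm$. By Lemma~\ref{lem:mix}, $\rho$ is an average of displaced copies of the pure state whose sum and difference modes have covariances $Y_\pm\oplus Y_\pm^{-1}$.

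With $R:=MD_2$ we have $Y_--Y_+=RR^*-K_1^{1/2}R^*-RK_1^{1/2}$. Since $K_1\leq Y_+$,
\[
\|Y_+^{-1/2}Y_-Y_+^{-1/2}-1\|_1\leq2\delta+\delta^2 .
\]
If $e^{4r_k}$ are the eigenvalues of $Y_+^{-1}Y_-$, it follows that $\sum_k|r_k|\leq2\delta$. A linear change of position variables, the same on both sides, brings $Y_\pm$ to $\operatorname{diag}(e^{\mp2r_k})$. The pure state is then a product of two-mode squeezed states with parameters $r_k$. Its entanglement entropy is $\sum_kg(\sinh^2r_k)$, where $g(x)=(1+x)\log(1+x)-x\log x$. For $|r|\leq1$ we have $g(\sinh^2r)\leq c|r|^{2p}$, and $\sum_k|r_k|^{2p}\leq(2\delta)^{2p}$.
\end{proof}

\section{Covariance of the Vacuum}\label{sec:cov}

Let $Y$ run through real homogeneous harmonic polynomials which form an orthonormal basis of $L^2(S^{d-1})$. If $Y$ has degree $\ell$, set $h:=\ell+\frac{d-1}2\geq\frac12$. For $s\in\RR$ and complex $|t|<1$ define
\begin{equation}
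w(s):=\frac{4^h}{2\pi}|\Gamma(h+is)|^2,\qquad k_t(s):=\sqrt{w(s)}\,(1+t)^{-h+is}(1-t)^{-h-is},
\end{equation}
and define functions $e_n$ by the expansion
\begin{equation}\label{eq:en}
k_t=\sum_{n\geq0}c_nt^ne_n,\qquad c_n^2:=\frac{\Gamma(2h+n)}{n!}.
\end{equation}
These are the Meixner-Pollaczek functions. They satisfy $e_n(-s)=\overline{e_n(s)}=(-1)^ne_n(s)$, and they are orthonormal by Lemma~\ref{lem:gram} below.

We work in $\bigoplus_YL^2(\RR,ds)$, with scalar product $(\cdot,\cdot)$ and reflection $(T\xi)(s):=\xi(-s)$. For $j=(Y,n)$, let $e_j$ be $e_n$ in the summand $Y$, and let $|j|:=h+n$. Note that $\sum_jx^{|j|}<\infty$ for $0<x<1$. Set
\begin{equation}
C:=\sum_jq^{|j|}e_je_j^*,\qquad \cV:=\bigoplus_YL^2(\RR,\cosh(\pi s)\,ds),
\end{equation}
and $\cV_\RR:=\{\xi\in\cV\mid T\xi=\bar\xi\}$. The operator $C$ is nonnegative and commutes with $T$.

\begin{prop}\label{prop:cov}
There are real-linear isometries $\iota_A$ and $\iota_B$ from $\cV_\RR$ onto $\cK(A)$ and $\cK(B)$ such that
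\begin{equation}\label{eq:cov}
\la\iota_A\xi,\iota_A\xi'\ra=\la\iota_B\xi,\iota_B\xi'\ra=(\xi,e^{\pi s}\xi'),\qquad\la\iota_A\xi,\iota_B\xi'\ra=(\xi,CT\xi').
\end{equation}
\end{prop}

The variable $s$ is the frequency of the modular flow of the ball \cite{HL}. The decomposition behind the proposition, into representations of $\mathfrak{sl}(2,\RR)$, is also used in \cite{BDL}. We give a direct proof, for which one lemma is needed.

\begin{lem}\label{lem:gram}
Let $u:=\log\frac{1+t}{1-t}$ and $u':=\log\frac{1+t'}{1-t'}$. If $|\rIm(u'-\bar u)-\theta|<\pi$, then
\begin{equation}\label{eq:gram}
\int e^{\theta s}\,\overline{k_t}\,k_{t'}\,ds=\Gamma(2h)\Big[\cos\tfrac\theta2\,(1-\bar tt')+i\sin\tfrac\theta2\,(\bar t-t')\Big]^{-2h}.
\end{equation}
The $e_n$ are orthonormal, and for $0\leq\theta<\pi$
\begin{equation}\label{eq:moment}
\int e^{\theta|s|}|e_n(s)|^2\,ds\leq2\Big(\frac{16}{\cos^2(\theta/2)}\Big)^{h+n}.
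\end{equation}
\end{lem}

\begin{proof}
We have $t=\tanh(u/2)$ and $k_t=\sqrt w\,\cosh^{2h}(u/2)\,e^{isu}$. So \eqref{eq:gram} follows from the addition theorem for $\cosh$ and the classical integral
\[
\int w(s)e^{isz}ds=\Gamma(2h)\cosh^{-2h}(z/2),\qquad|\rIm z|<\pi .
\]
For $\theta=0$ the right side of \eqref{eq:gram} is $\sum_nc_n^2(\bar tt')^n$, which gives the orthonormality.

Now take $t=t'$ on the circle of radius $r:=\frac14\cos\frac\theta2$. There \eqref{eq:gram} applies and the bracket is at least $r$. Averaging over the circle gives $c_n^2r^{2n}\int e^{\theta s}|e_n|^2\leq\Gamma(2h)r^{-2h}$. Since $c_n^2\geq\Gamma(2h)$ and $|e_n|$ is even, \eqref{eq:moment} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cov}]
\emph{Conformal invariance.} For a M\"obius transformation $\phi$, the map
\[
U_\phi^{-1}u:=|\det\phi'|^{(d-1)/2d}\,u\circ\phi
\]
is unitary on $\fh$. This is the dual form of the conformal invariance of the kernel $|x-y|^{1-d}$ of $|\nabla|^{-1}$, see \cite[Ch.~4]{LL}. If $O$ and $\phi(O)$ are bounded, then $U_\phi\cK(O)=\cK(\phi(O))$.

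Let $\BB$ be the unit ball. The right side of the first equation in \eqref{eq:q} is twice the inversive distance of $A$ and $B$. Hence there is a $\phi$ with $A=\phi(\BB)$ and $B=\phi(\phi_q(\BB))$, where $\phi_q(x):=x/(q|x|^2)$. It therefore suffices to compute $\la u,u'\ra$ and $\la u,U_{\phi_q}u'\ra$ for $u,u'\in\cK(\BB)$. Both forms split over $Y$.

\emph{One partial wave.} Write $\hat u(k)=(-i)^\ell Y(k)|k|^{-1}\psi(|k|)$. Then $\|u\|^2=\int_0^\infty\omega^{2h-1}|\psi(\omega)|^2d\omega$. By the Paley-Wiener theorem, the vectors $|\nabla|^{-1}f+ig$ of type $Y$ with $f,g\in C_c^\infty(\BB;\RR)$ are exactly the vectors $u_F$ given by
\[
\psi(\omega)=\int F(t)e^{i\omega t}dt,\qquad F\in C_c^\infty((-1,1);\RR).
\]
Here $f$ gives the even part of $F$, and $g$ the odd part. Set $\xi_F:=\int F(t)k_t\,dt$. Up to the factor $\sqrt w$, the $\xi_F$ are the Fourier transforms of all real test functions of $\log\frac{1+t}{1-t}$. The weight $w(s)\cosh\pi s$ is positive and polynomially bounded, so the $\xi_F$ are dense in the $Y$-summand of $\cV_\RR$.

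For $\rIm t,\rIm t'>0$ and $\theta=\pi$, Eq.~\eqref{eq:gram} reads
\[
\int e^{\pi s}\,\overline{k_t}\,k_{t'}\,ds=\int_0^\infty\omega^{2h-1}\,\overline{e^{i\omega t}}\,e^{i\omega t'}d\omega .
\]
Taking boundary values against $F$ and $F'$ gives $(\xi_F,e^{\pi s}\xi_{F'})=\la u_F,u_{F'}\ra$.

\emph{The mixed term.} For $\tau>0$, the function $\psi=e^{-\tau\omega}$ corresponds to $v_\tau(x)=c\,Y(x)(|x|^2+\tau^2)^{-h}$, with $c$ independent of $\tau$. Substitution shows that $U_{\phi_q}v_\tau=(q\tau^2)^{-h}v_{1/(q\tau)}$. Hence
\[
\la v_\tau,U_{\phi_q}v_{\tau'}\ra=\Gamma(2h)\,q^h(1+q\bar\tau\tau')^{-2h},
\]
and this extends analytically to $\rRe\tau,\rRe\tau'>0$. Letting $\tau\to-it$ and $\tau'\to-it'$, and using \eqref{eq:en}, we obtain
\[
\la u_F,U_{\phi_q}u_{F'}\ra=\sum_n(-1)^nq^{h+n}c_n^2\int F(t)t^ndt\int F'(t)t^ndt=(\xi_F,CT\xi_{F'}).
\]
Now set $\iota_A\xi_F:=U_\phi u_F$ and $\iota_B\xi_F:=U_\phi U_{\phi_q}u_F$, and extend by continuity.
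\end{proof}

We extend $\Phi_A(\xi):=\Phi(\iota_A\xi)$ and $\Phi_B(\xi):=\Phi(\iota_B\xi)$ complex-linearly to $\cV$. Then $\Phi_A(\xi)^*=\Phi_A(T\bar\xi)$, and likewise for $B$. By \eqref{eq:cov}, the commutator form on each side and the covariance of the vacuum are
\begin{equation}\label{eq:G}
\Sigma=\sinh\pi s,\qquad G=\begin{pmatrix}\cosh\pi s&CT\\CT&\cosh\pi s\end{pmatrix}.
\end{equation}
The reflection $T$ reverses the sign of $\Sigma$, and $\widetilde G$ is $G$ with $CT$ replaced by $C$. From now on $\ka\geq1$. Then $\|C\|\leq\frac12$, and
\begin{equation}\label{eq:Glower}
G,\ \widetilde G\ \geq\ \tfrac12\,(\cosh\pi s\oplus\cosh\pi s).
\end{equation}

\begin{defn}
Take finitely many real-valued elements of $\cV$, each vanishing outside $(-\infty,-1)$ or outside $(-1,0)$. Let $V_\CC$ be spanned by them and their reflections. Then $V:=V_\CC\cap\cV_\RR$ is called \emph{admissible}.
\end{defn}

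The space $V_\CC$ is invariant under $T$, $\sgn s$ and $\mathbf 1_{|s|<1}$. In particular $\Sigma$ is nondegenerate on it. The Weyl operators of $V$ thus generate type I factors $\fA_A(V)$ and $\fA_B(V)$, on which the vacuum is the state $\rho_G$ of $V\oplus V$. The admissible spaces form a directed family whose union is $\cV_\RR$.

\begin{lem}\label{lem:approx}
Every state that can be extracted from $(A,B)$ is a limit of states of the same dimension, each obtained by local channels from the state $\rho_G$ of some admissible $V$.
\end{lem}

\begin{proof}
By Kaplansky's theorem, the Choi matrix of $\Lambda_A$ is the strong limit of a bounded net of positive matrices with entries in the algebras $\fA_A(V)$. These define completely positive maps $\Lambda'$, and $K:=\Lambda'(1)\to1$ strongly. With $R:=\max\{K,1\}^{-1/2}$, the maps
\[
X\mapsto R\Lambda'(X)R+(1-RKR)\Tr[X]/m
\]
are unital and completely positive, and they converge strongly to $\Lambda_A$. The same applies to $\Lambda_B$.
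\end{proof}

In fixed dimension, $E_N$, $E_{\max}$, $E_F$ and $\Eppt$ are lower semicontinuous. For upper bounds on them it is therefore enough to treat admissible $V$, with constants independent of $V$.

\section{Asymptotics for Large Distance}\label{sec:asym}

Fix $b>0$, and let $\chi:=\mathbf 1_{|s|\leq b\ka}$ and $\bar\chi:=1-\chi$. Define an isometry $Z$ from $\bigoplus_YL^2(0,b)$ into $\bigoplus_YL^2(\RR)$ by
\[
(Zv)(s):=\ka^{-1/2}v(-s/\ka)\quad\text{for }-b\ka<s<0,
\]
and by zero elsewhere. The power series of $I_\nu$ shows that
\begin{equation}
\cI_b:=\bigoplus_Y\cI_{2h-1,b}=\sum_j\varphi_j\varphi_j^*,\qquad\varphi_j(x):=\frac{x^{h+n-1/2}}{\sqrt{n!\,\Gamma(2h+n)}} .
\end{equation}
This operator is compact. The kernels are positive and decrease with the order, so $\|\cI_b\|=\|\cI_{d-2,b}\|$.

\begin{prop}[Scaling Limit]\label{prop:limit}
As $\ka\to\infty$,
\[
\big\|e^{-\pi s/2}\chi C\chi\,e^{-\pi s/2}-Z\cI_bZ^*\big\|\to0 .
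\]
\end{prop}

\begin{proof}
The first operator is $\sum_jv_jv_j^*$ with $v_j:=q^{|j|/2}e^{-\pi s/2}\chi e_j$. Fix $j=(Y,n)$. The part of $v_j$ in $s>0$ has norm at most $q^{|j|/2}\to0$.

By \eqref{eq:en}, $c_ne_n/\sqrt w$ is a polynomial with leading term $(2is)^n/n!$. By Stirling's formula, $w(s)e^{\pi|s|}$ is $O((1+|s|)^{2h-1})$ and asymptotic to $4^h|s|^{2h-1}$. Since $4q\ka^2=1$, the functions $\ka^{1/2}v_j(-\ka x)$ converge boundedly on $(0,b)$ to $(-i)^n\varphi_j(x)$. Hence $\|v_j-(-i)^nZ\varphi_j\|\to0$.

To sum over $j$, apply \eqref{eq:moment} with $\theta=\pi-10/\ka$. Then $16q/\cos^2(\theta/2)\leq4\pi^2/100<\frac12$, and $e^{\pi|s|}\chi\leq e^{10b}e^{\theta|s|}$. This gives $\|v_j\|^2\leq2e^{10b}2^{-|j|}$, which is summable and independent of $\ka$.
\end{proof}

For $\lambda>0$ we define the noise
\begin{equation}\label{eq:N}
N:=(1+\lambda)\,\bar\chi C\bar\chi=\sum_ju_ju_j^*,\qquad u_j:=(1+\lambda)^{1/2}q^{|j|/2}\,\bar\chi e_j .
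\end{equation}
It is a real form and commutes with $T$. Below, constants $c$ may depend on $d$ and on fixed parameters such as $b,\lambda,\theta$, but not on $\ka$ or $V$.

\begin{prop}[Positivity]\label{prop:pos}
Let $D$ be self-adjoint with $\|\cI_b-D\|<1$, and set $\Delta_0:=e^{\pi s/2}ZDZ^*e^{\pi s/2}$. There are $\lambda,\gamma>0$ such that, for large $\ka$ and as forms on $\cV$,
\begin{equation}\label{eq:pos}
e^{\pi s}+N\pm(C-\Delta_0)\ \geq\ \gamma\,e^{\pi s}.
\end{equation}
For every $0<\theta<\pi$ and large $\ka$, the numbers $\tau_j:=(u_j,(\cosh\pi s)^{-1}u_j)^{1/2}$ satisfy
\begin{equation}\label{eq:tau}
\sum_j\tau_j\leq c\,e^{-\theta b\ka}.
\end{equation}
\end{prop}

\begin{proof}
By the Cauchy-Schwarz inequality, $|C[\xi]-C[\chi\xi]|\leq\lambda^{-1}C[\chi\xi]+N[\xi]$. By Proposition~\ref{prop:limit}, the left side of \eqref{eq:pos} is therefore at least
\[
\big(1-\|\cI_b-D\|-\lambda^{-1}\|\cI_b\|-o(1)\big)\,e^{\pi s},
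\]
and we take $\lambda$ large.

Next, $\bar\chi/\cosh\pi s\leq2e^{-2\theta b\ka}e^{\theta|s|}$. So \eqref{eq:moment} gives
\[
\tau_j^2\leq4(1+\lambda)e^{-2\theta b\ka}\big(16q/\cos^2(\theta/2)\big)^{|j|},
\]
and \eqref{eq:tau} follows because $q\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Expanding both Bessel functions and using the beta integral, we find
\begin{align*}
\int_0^a\sqrt{x/y}\;I_1(2\sqrt{xy})\,J_0\big(2\sqrt{a(a-y)}\big)\,dy
&=\sum_{m\geq1,\,k\geq0}\frac{x^m(-a)^ka^{m+k}}{m!\,k!\,(m+k)!}\\
&=J_0\big(2\sqrt{a(a-x)}\big)-J_0(2a).
\end{align*}
For $2a=j_{0,1}$, the function $v(y):=y^{-1/2}J_0(2\sqrt{a(a-y)})$ is bounded and positive on $(0,a)$, and the identity says that $\cI_{1,a}v=v$. The kernel is positive and symmetric, so the Schur test gives $\|\cI_{1,a}\|=1$. Hence $a_3=j_{0,1}/2$.
\end{proof}

\section{Extraction of Two Qubits}\label{sec:lower}

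\begin{thm}\label{thm:lower}
Let $b>a_d$. For large $\ka$, a state $\rho$ of two qubits can be extracted from $(A,B)$ with
\[
E_N(\rho),\ \Etr(\rho)\geq c\,e^{-2\pi b\ka},\qquad E_D(\rho)\geq c\,e^{-4\pi b\ka},
\]
where $c>0$.
\end{thm}

\begin{proof}
\emph{Choice of the modes.} Let $v$ be a normalized real eigenfunction of $\cI_{d-2,b}$ with eigenvalue $\mu>1$, placed in the summand $\ell=0$. Set
\[
\xi:=\sqrt n\,e^{-\pi s/2}Zv,\qquad n^{-1}:=\int_0^b(e^{2\pi\ka x}-1)\,v(x)^2dx .
\]
Then $n\geq e^{-2\pi b\ka}$ and $n\to0$. The operators $\alpha_A:=\Phi_A(\xi)$ and $\alpha_B:=\Phi_B(\xi)$ are annihilation operators of one mode each, since $[\alpha,\alpha^*]=-2\Sigma[\xi]=1$. By \eqref{eq:cov} and Proposition~\ref{prop:limit}, their vacuum expectation values are
\[
\la\alpha^*\alpha\ra=n,\qquad\la\alpha^2\ra=0,\qquad\la\alpha_A\alpha_B\ra=C[\xi]=(\mu+o(1))\,n .
\]
Moreover $|\la\alpha_A^*\alpha_B\ra|\leq n$. By Wick's theorem, normal-ordered moments of degree $2k$ are $O(n^k)$.

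\emph{The qubits.} On each side let $\mathcal N:=\alpha^*\alpha$. We use the channel which keeps the levels $\mathcal N=0,1$ and sends all higher levels to $|1\ra$. The diagonal entries of the resulting state $\rho$ satisfy
\[
p_{01},\,p_{10}\leq n,\qquad p_{11}\leq\la\mathcal N_A\mathcal N_B\ra=O(n^2).
\]
Let $\zeta:=\la11|\rho|00\ra$. Since $\alpha=|0\ra\la1|+\alpha\mathbf 1_{\mathcal N\geq2}$,
\[
|\zeta-\la\alpha_A\alpha_B\ra|\leq\la\mathcal N_A(\mathcal N_A-1)\mathcal N_B\ra^{1/2}+\la\mathcal N_A\mathcal N_B(\mathcal N_B-1)\ra^{1/2}=O(n^{3/2}).
\]
For $\psi:=(|01\ra-|10\ra)/\sqrt2$ it follows that
\begin{equation}\label{eq:witness}
-\la\psi,\rho^\pt\psi\ra=\rRe\zeta-\tfrac12(p_{01}+p_{10})\geq(\mu-1-o(1))\,n .
\end{equation}
The operator $(\psi\psi^*)^\pt$ has norm $\frac12$ and nonnegative expectation in separable states. This gives the bounds on $E_N$ and $\Etr$.

\emph{Distillation.} Both parties apply the filter $\operatorname{diag}(\sqrt n,1)$. The unnormalized outcome $\rho'$ has trace $n^2p_{00}+n(p_{01}+p_{10})+p_{11}$, which lies between $n^2/2$ and $O(n^2)$. For $\psi':=(|00\ra+|11\ra)/\sqrt2$, Eq.~\eqref{eq:witness} gives
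\[
\la\psi',\rho'\psi'\ra-\tfrac12\Tr\rho'=n\big(\rRe\zeta-\tfrac12(p_{01}+p_{10})\big)\geq(\mu-1-o(1))\,n^2 .
\]
So with probability at least $n^2/2$ the parties hold a pair whose fidelity with $\psi'$ is at least $\frac12+\varepsilon$, with $\varepsilon>0$ independent of $\ka$. Such pairs can be distilled at a positive rate that depends only on $\varepsilon$ \cite{BDSW}.
\end{proof}

\section{Approximation by Separable States}\label{sec:sep}

\begin{thm}\label{thm:sep}
Let $0<b<a_d$, $0<\theta<\pi$ and $\frac12\leq p<1$. For large $\ka$,
\[
E_{\max}(A,B),\ E_N(A,B)\leq c\,e^{-2\theta b\ka},\qquad E_F(A,B)\leq c\,e^{-2p\theta b\ka}.
\]
\end{thm}

\begin{proof}
Since $\|\cI_b\|<1$, Proposition~\ref{prop:pos} applies with $D=0$. It shows that
\begin{equation}\label{eq:G0}
G_0:=\cosh\pi s+N-C\quad\text{satisfies}\quad G_0+\Sigma\geq0 .
\end{equation}
By Lemma~\ref{lem:approx} we may restrict all forms to an admissible $V$.

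\emph{Bounds on $E_{\max}$ and $E_N$.} We have
\[
G+N\oplus N-G_0\oplus G_0=\begin{pmatrix}C&CT\\CT&C\end{pmatrix}\geq0 .
\]
By Lemma~\ref{lem:mix}, every quasifree state with covariance at least $G+N\oplus N$ is separable. In particular $\widetilde G+N\oplus N$ is a covariance. By \eqref{eq:Glower} and \eqref{eq:tau},
\begin{equation}\label{eq:t}
\Tr[G^{-1}(N\oplus N)],\ \Tr[\widetilde G^{-1}(N\oplus N)]\ \leq\ 4\sum_j\tau_j^2\leq c\,e^{-2\theta b\ka}.
\end{equation}
Lemmata~\ref{lem:dom} and~\ref{lem:neg} now give the two bounds for $\rho_G$. They persist under local channels.

\emph{Bound on $E_F$.} Split $V=V_e\oplus V_o$ into even and odd functions. The form $\Sigma$ vanishes on both subspaces, and we choose a canonical basis with position vectors in $V_e$ and momentum vectors in $V_o$. The sum and difference modes of $\rho_G$ are uncorrelated, with
\[
X_\pm=(\cosh\pi s\pm C)|_{V_e},\qquad P_\pm=(\cosh\pi s\mp C)|_{V_o}.
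\]
Thus $P_+\leq P_-$. With $N_1:=N|_{V_e}$ and $N_2:=N|_{V_o}$, Eq.~\eqref{eq:G0} and (F3) give $(P_++N_2)^{-1}\leq X_-+N_1$.

It remains to estimate $\delta$ in Proposition~\ref{prop:pure}. Each $u_j$ is even or odd. Identifying it with the coordinate vector of the functional $(u_j,\cdot)$ on $V$, we have
\[
\delta\leq\sum_{u_j\text{ even}}|P_+^{1/2}u_j|+\sum_{u_j\text{ odd}}|P_+^{-1/2}u_j| .
\]
For odd $u_j$, the bound $P_+\geq\frac12\cosh\pi s$ gives $|P_+^{-1/2}u_j|^2\leq2\tau_j^2$.

For even $u_j$ we have $|P_+^{1/2}u_j|^2=P_+[z]$, where $z\in V_o$ is determined by $i\Sigma(z,\xi)=(u_j,\xi)$ for all $\xi\in V_\CC$. Since $u_j$ vanishes on $|s|<1$ for large $\ka$, the choice $\xi=\mathbf 1_{|s|<1}\sgn(s)z$ shows that $z$ vanishes there too. The choice $\xi=\sgn(s)z$ and the Cauchy-Schwarz inequality give
\[
(z,|\sinh\pi s|\,z)\leq(u_j,|\sinh\pi s|^{-1}u_j).
\]
Hence $P_+[z]\leq(z,\cosh(\pi s)z)\leq\coth^2(\pi)\,\tau_j^2\leq2\tau_j^2$.

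Altogether $\delta\leq\sqrt2\sum_j\tau_j\leq c\,e^{-\theta b\ka}$. The bound on $E_F$ follows from Proposition~\ref{prop:pure}, because $E_F$ is convex and does not increase under local channels.
\end{proof}

\begin{rem}
The measures $E_{\max}$ and $E_R\leq E_{\max}$ can also be defined directly on the algebras, as in \cite{HS}. If separable states are taken to be the norm-closed convex hull of the normal product states, the exponential bound holds for these versions whenever the split property does.

Indeed, choose type I factors between the algebras of $A$, $B$ and those of slightly larger balls. The vacuum on them is a density matrix $\rho$. Its truncations $\rho_m$ by local channels satisfy $\rho_m\leq e^t\sigma_m$ with $\sigma_m$ separable and $t$ as in Theorem~\ref{thm:sep}. A weak limit point $\sigma$ of the $\sigma_m$ has trace at most one and satisfies $\rho\leq e^t\sigma$. It is separable because all its finite local compressions are.
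\end{rem}

\section{Distillable Entanglement}\label{sec:dist}

Noise of size $t$ can contribute a term of order $t$ to the relative entropy. A squeezing of size $t$ contributes only $t^2$, up to a logarithm. To double the exponent, we therefore add noise only above twice the previous frequency, and remove the remaining violation of the PPT condition by a squeezing.

\begin{thm}\label{thm:dist}
Let $0<a<a_d$ and $0<\theta<\pi$. For large $\ka$,
\[
\Eppt(A,B)\leq c\,\ka\,e^{-4\theta a\ka}.
\]
\end{thm}

Two lemmata prepare the proof.

\begin{lem}\label{lem:complete}
Let $0<a<a_d$ and $b:=2a$. There is a finite sum $D=\sum_{k,l}D_{kl}f_kf_l^*$ with $\|\cI_b-D\|<1$ and the following properties. The matrix $(D_{kl})$ is real and symmetric. Each $f_k$ is real-valued, normalized, and supported in $[x_k,b]$ for some $x_k>0$. If $D_{kl}\neq0$, then $x_k+x_l\geq2a$.
\end{lem}

\begin{proof}
The kernels $I_\nu(2\sqrt{xy})$ are invariant under $(x,y)\mapsto(rx,y/r)$. Hence the restriction of $\cI_b$ to a rectangle $(0,b_1)\times(0,b_2)$ has the norm of $\cI_{\sqrt{b_1b_2}}$.

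Divide $(0,b)$ into $m$ equal intervals, where $a(1+1/m)<a_d$, and view $\cI_b$ as an $m\times m$ block matrix. Every rectangle of blocks $\{1,\dots,i\}\times\{1,\dots,m+1-i\}$ has norm at most $\|\cI_{a(1+1/m)}\|<1$. Arveson's distance formula \cite{Arveson}, with the order of the columns reversed, says that the largest of these norms is the distance from $\cI_b$ to the operators $D$ whose blocks $(i,i')$ vanish for $i+i'\leq m+1$. So there is such a $D$ with $\|\cI_b-D\|<1$.

In a nonzero block, the left endpoints of the two intervals are positive and add up to at least $2a$. As $\cI_b$ is compact, real and symmetric, we may compress $D$ to the span of finitely many real functions, each supported in one interval, and then take its real symmetric part.
\end{proof}

Let $\dH(\rho,\sigma):=\|\sqrt\rho-\sqrt\sigma\|_2$. This metric does not increase under channels, and $\dH(\rho,\sigma)^2\leq\|\rho-\sigma\|_1$. The next lemma is a variant of a known comparison of divergences, see \cite{FO}.

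\begin{lem}\label{lem:hell}
If $\rho\leq M\sigma$ and $K\geq e$, then
\[
S(\rho\|\sigma)\leq c\,\big(\dH(\rho,\sigma)^2+M/K\big)\log K
\]
with a universal constant $c$.
\end{lem}

\begin{proof}
We work on the support of $\sigma$. Let $(\rho_i,\psi_i)$ and $(\sigma_j,\phi_j)$ be the eigenvalues and eigenvectors of the two states. Following \cite{NS}, regard $x:=\rho_i/\sigma_j$ as a random variable under the distribution $\sigma_j|\la\psi_i,\phi_j\ra|^2$. Then
\[
S(\rho\|\sigma)=\mathbb E[x\log x-x+1],\qquad\dH(\rho,\sigma)^2=\mathbb E[(\sqrt x-1)^2],
\]
and $\mathbb E[x^2]=\Tr[\rho^2\sigma^{-1}]\leq M$. The function $x\log x-x+1$ is at most $c(\sqrt x-1)^2\log K$ for $x\leq K$, and at most $x^2K^{-1}\log K$ for $x\geq K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
Take $b=2a$ and $D$ from Lemma~\ref{lem:complete}, and then $\Delta_0$ and $N$ from Proposition~\ref{prop:pos}. Set
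\[
\Delta:=\Delta_0-T\Delta_0T,\qquad\Xi:=\tfrac12\Sigma^{-1}\Delta,\qquad z_k:=\Sigma^{-1}e^{\pi s/2}Zf_k .
\]
For large $\ka$ the $z_k$ are supported in $s<-1$, and $\|z_k\|_\cV\leq c\,e^{-\pi x_k\ka}$. We may assume that the admissible space satisfies $z_k\in V_\CC$ for all $k$. The range of $\Xi$ is spanned by the $z_k$ and $Tz_k$, so it lies in $V_\CC$.

\emph{The squeezing.} The operator $\Xi$ commutes with $T$ and with complex conjugation, and $\Sigma\Xi$ is Hermitian. Hence
\[
\cS:=\exp\begin{pmatrix}0&\Xi T\\\Xi T&0\end{pmatrix}
\]
is a symplectic map of $V\oplus V$. Define the anti-self-adjoint operator
\[
Q:=\tfrac14\sum_{k,l}D_{kl}\big(\Phi_A(z_k)^*\Phi_B(z_l)^*-\Phi_A(z_k)\Phi_B(z_l)\big).
\]
The commutation relations show that $U:=e^{-Q}$ satisfies $U^*\Phi(z)U=\Phi(\cS z)$ for $z\in V\oplus V$. By Wick's theorem and $x_k+x_l\geq2a$, we have $\|Q\Omega\|\leq c\,e^{-2\pi a\ka}$. Therefore
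\begin{equation}\label{eq:close}
\dH(\rho_G,U\rho_GU^*)\leq\sqrt2\,\|U\Omega-\Omega\|\leq c\,e^{-2\pi a\ka}.
\end{equation}

\emph{The PPT condition.} We claim that the covariance $\cS^*(G+N\oplus N)\cS$ satisfies the PPT condition. After conjugation by $1\oplus T$ it splits into sum and difference modes, with forms
\[
(e^{\pm\Xi})^*(\cosh\pi s+N\pm C)\,e^{\pm\Xi}.
\]
Since $\Xi^*\Sigma=\Sigma\Xi$, these are covariances if and only if
\begin{equation}\label{eq:ppt}
\cosh\pi s+N\pm C+\Sigma\,e^{\mp2\Xi}\geq0 .
\end{equation}
Expanding the exponential, the left side becomes
\[
e^{\pi s}+N\pm(C-\Delta_0)\pm T\Delta_0T+\sum_{k\geq2}\frac{(\mp1)^k}{k!}\,\Delta(\Sigma^{-1}\Delta)^{k-1}.
\]
Let $\hat\Delta:=e^{-\pi s/2}\Delta e^{-\pi s/2}$, that is,
\[
\hat\Delta=ZDZ^*-e^{-\pi s}\,TZDZ^*T\,e^{-\pi s},
\]
and let $\varepsilon:=\min_kx_k>0$. The first term is bounded and lives on $s\leq-\varepsilon\ka$, where $e^{\pi s}/\sinh\pi s=O(e^{-2\pi\varepsilon\ka})$. The second term has norm $O(e^{-2\pi\varepsilon\ka})$ and lives on $s\geq\varepsilon\ka$, where $e^{\pi s}/\sinh\pi s$ is bounded. Hence $\|e^{\pi s}\Sigma^{-1}\hat\Delta\|\to0$. Since
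\[
e^{-\pi s/2}\Delta(\Sigma^{-1}\Delta)^{k-1}e^{-\pi s/2}=\hat\Delta\,(e^{\pi s}\Sigma^{-1}\hat\Delta)^{k-1},
\]
both $T\Delta_0T$ and the series are bounded by $o(1)\,e^{\pi s}$ as forms. So \eqref{eq:ppt} follows from \eqref{eq:pos} for large $\ka$, uniformly in $V$.

\emph{The relative entropy.} By Lemma~\ref{lem:dom} there is a covariance $G'\geq G+N\oplus N$ with $\rho_G\leq e^t\rho_{G'}$. As in \eqref{eq:t}, now with $b=2a$, we have $t\leq c\,e^{-4\theta a\ka}$. The state $U\rho_{G'}U^*$ is PPT by the claim. Operator monotonicity of the square root gives $\dH(\rho_G,\rho_{G'})^2\leq2(1-e^{-t/2})\leq t$. Together with \eqref{eq:close},
\[
\dH(\rho_G,U\rho_{G'}U^*)\leq\eta:=c\,e^{-2\theta a\ka}.
\]
Now let $\rho$ be a finite-dimensional state obtained from $\rho_G$ by local channels. The same channels map $U\rho_{G'}U^*$ to a PPT state $\sigma$ with $\dH(\rho,\sigma)\leq\eta$. By Theorem~\ref{thm:sep}, for large $\ka$ there is also a separable state $\sigma_0$ with $\rho\leq2\sigma_0$.

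The state $\sigma':=(1-\eta^2)\sigma+\eta^2\sigma_0$ is PPT, with $\dH(\rho,\sigma')\leq3\eta$ and $\rho\leq2\eta^{-2}\sigma'$. Lemma~\ref{lem:hell} with $K=\eta^{-4}$ gives $S(\rho\|\sigma')\leq c\,\eta^2\log(1/\eta)$, and Lemma~\ref{lem:approx} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:formation}]
Let $b\searrow a_d$ in Theorem~\ref{thm:lower}. Let $b\nearrow a_d$, $a\nearrow a_d$, $\theta\nearrow\pi$ and $p\nearrow1$ in Theorems~\ref{thm:sep} and~\ref{thm:dist}. All assertions then follow from \eqref{eq:order} and $\beta_d=2\pi a_d$.
\end{proof}

\end{document}
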